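\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}

\begin{document}

\title[Lorenz-like Templates with Opposite Twists]{Prime Decomposition of Knots in Lorenz-like Templates with Opposite Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Williams \cite{W} proved that the Lorenz-like templates $L(0,n)$ with $n\ge0$ hold only prime knots. Sullivan \cite{S1} found composite knots in $L(0,n)$ for every $n<0$, and Ghrist \cite{G} showed that these templates are universal, that is, they contain all links. We treat the templates $L(m,n)$ with $m>0>n$. Apart from $L(1,-1)$ and $L(1,-2)$, their knots have at most two prime factors, and the figure-eight knot is not among them. The two exceptions do contain the figure-eight knot. This determines exactly which Lorenz-like templates contain that knot. It also determines which are universal, except that this question stays open for $L(1,-1)$ and $L(1,-2)$.
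\end{abstract}

\maketitle

\section{Introduction}

\subsection{Templates and Their Knots}

A template is a branched surface with a semi-flow. Birman and Williams \cite{BW1,BW2} introduced templates to study the knotting of closed orbits of flows.

\begin{defi}
The {\em Lorenz-like template} $L(m,n)$ is the Lorenz template with $m$ half twists added to its $x$-branch and $n$ to its $y$-branch. A positive twist has the sign of the crossings of the Lorenz template. We also write $L(m,n)$ for the set of knot types of its periodic orbits, so that $L(m,n)=L(n,m)$. A template is {\em universal} if its periodic orbits realize every link.
\end{defi}

Sullivan \cite{S1} showed that $L(0,n)$ contains composite knots when $n<0$, and Ghrist \cite{G} strengthened this to universality. No other template $L(m,n)$ with $mn\ge0$ is universal \cite{GHS}. For recent work on the templates $L(0,n)$ see \cite{PHR,PH}. When $mn<0$ the orbits have crossings of both signs, so the methods for positive braids do not apply. To our knowledge, universality had not been decided for any of these templates.

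\subsection{Prime Factors}

Every nontrivial knot is, in a unique way, a connected sum of prime knots. A {\em decomposing sphere} for a knot meets it in two points and has a knotted arc on each side.

Birman and Williams conjectured that on any one template the number of prime factors is bounded. This fails for universal templates, but Sullivan \cite{S2} proved it for braided templates whose crossings all have one sign. The bound is one for $L(0,n)$ with $n\ge0$ \cite{W}. It is two when $m,n>0$, and at most three for $L(-1,-1)$ \cite{S3}.

Our main result, Theorem~\ref{main}, gives the sharp bound two for all $m>0>n$ other than $(m,n)=(1,-1),(1,-2)$. The proof splits a knot into two tangles, one from each branch. Either one of them contains enough twisting for Section~2 to apply, or the knot moves to a braid of a similar kind with fewer strands.

\subsection{Braids and Tangles}

Braids run downwards, and in $\sigma_i$ the left strand is on top. We write $\alpha\ot\gamma$ for $\alpha$ placed beside $\gamma$, and $\alpha^\flat$ for $\alpha$ turned over about a vertical axis. Let $\D_p$ be the positive half twist on $p$ strands. Let $C_{p,q}$ be the positive braid in which $p$ parallel strands cross over the next $q$. Then
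\[
\D_{p+q}=(\D_p\ot\D_q)C_{p,q},\qquad
(\alpha\ot\gamma)C_{p,q}=C_{p,q}(\gamma\ot\alpha),\qquad
\D_N\alpha=\alpha^\flat\D_N .
\]
A {\em $(p,q)$-shuffle} is a positive permutation braid in which the first $p$ strands do not cross one another, and neither do the last $q$. The equation
\begin{equation}\label{star}
P=C_{p,q}P^*
\end{equation}
defines a bijection $P\mapsto P^*$ from $(p,q)$-shuffles to mirror images of $(q,p)$-shuffles.

Let $\tr_f\beta$ be the tangle obtained from a braid $\beta$ by closing its first $f$ strands around the left side. A curl in a band is a full twist, so
\begin{equation}\label{curl}
\tr_e C_{e,e}^{\pm1}=\D_e^{\pm2}.
\end{equation}
This is the move behind the template isotopies of \cite{S1}.

\section{Knots in Belted Braids}

\begin{defi}
A braid on $N\ge2$ strands is {\em belted} if it, or its mirror image, has the form
\[
\beta=\alpha\,g\,\D_N^2\,\alpha',
\]
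where $g$ is a positive word and $\alpha,\alpha'$ are arbitrary words in $\sigma_2^{\pm1},\dots,\sigma_{N-1}^{\pm1}$. A tangle with no closed component is {\em belted} if it equals $\tr_f\beta$ with $\beta$ belted and $1\le f<N$.
\end{defi}

A belted tangle stays belted when it is multiplied by braids. It also stays belted when more of its strands are closed, provided that one stays open and no closed component appears.

\begin{thm}\label{one}
A knot that is the closure of a belted braid is nontrivial and prime, and it is not the figure-eight knot.
\end{thm}

Braids with enough twisting are known to close to prime knots \cite{MN}. But a belted braid can have fractional Dehn twist coefficient exactly $1$, as does $\sigma_1^3\sigma_2^3$, whose closure is composite. We use the braid foliations of Bennequin, Birman and Menasco \cite{Be,BM,BF}. The count in Lemma~\ref{count} is a form of an estimate of Ito and Kawamuro \cite{IK}, and the work lies in its case of equality. Plamenevskaya \cite{P} studied similar braids using knot Floer homology.

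\subsection{Rays and Leaves}\label{rays}

Taking mirror images, we may assume that $\beta=\alpha g\D_N^2\alpha'$. Let $K$ be its closure, $A$ the axis, and $D_\theta$ the pages, where $\theta\in\mathbb R$ has period $1$. Following the strands identifies every page, punctured by $K$, with one $N$-punctured disc $D$.

A {\em ray} is an essential arc in $D$ that starts on $\partial D$ and ends on $\partial D$ or at a puncture. Fix a boundary line of the universal cover of $D$. Let $R$ be the set of lifts of rays starting on this line, where two lifts are identified if they end on the same boundary line or cusp. We use the following standard facts; see \cite{SW}.
\begin{itemize}
\item The set $R$ is linearly ordered by endpoints. Disjoint rays are weakly ordered in the same way as their starting points.
\item The braid group acts on $R$ preserving the order, and $\sigma_i\rho\ge\rho$ for all $i$ and $\rho$.
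\item The full twist acts as the covering translation $T$ along the line.
\end{itemize}
Let $\zeta\in R$ be a lift of the straight arc from the left side of $D$ to the first puncture. It is fixed by $\sigma_i$ for $i>1$. For $z,\rho\in R$ put $h_z(\rho)=\max\{k: T^kz\le\rho\}$. Then
\begin{equation}\label{gain}
h_\zeta(\beta\rho)\ge h_\zeta(\rho)+1\qquad\text{for all }\rho\in R.
\end{equation}

Let $G$ be a surface transverse to $A$. Its {\em vertices} are the points of $G\cap A$, and $V$ denotes their number. Its {\em leaves} are the components of the sets $G\cap D_\theta$. We call $G$ {\em normal} if its leaves are essential arcs, except at isolated {\em events}, which occur at distinct times. An event is a saddle between two leaves, or a {\em passage} of $K$ through a leaf. The old and new leaves at an event are alternate sides of a polygon $Q\subset D$. This is a quadrilateral without punctures for a saddle, and a once-punctured bigon for a passage.

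The leaf from a lifted vertex $v$ is a ray $\rho_v(\theta)\in R$. With $\theta$ suitably oriented, $\rho_v(\theta+1)=\beta\rho_v(\theta)$.

\begin{lem}\label{count}
Let $G$ be normal and $z\in R$. At an event, $h_z(\rho_v)$ changes for at most one vertex $v$, and then by $\pm1$.
\end{lem}

\begin{proof}
Only the rays at corners of $Q$ change. The sides of $Q$ are disjoint away from the corners, so they are ordered like their starting points. Hence the half-open intervals between the old and new rays at the corners, together with their translates under $T$, are pairwise disjoint. The $T$-orbit of $z$ therefore meets at most one of these intervals up to translation, and meets it only once.
\end{proof}

By (\ref{gain}), every vertex needs an event of its own in each period. So there are at least $V$ events per period.

A Seifert surface of minimal genus can be made normal \cite{BF}. The argument of \cite{BM} does the same for the decomposing spheres, and the discs meeting $K$ at most once, that we use below. We recall it. A closed leaf bounds a subdisc of $G$ that meets $K$ at most once, and its linking number with $K$ is the number of punctures it encloses. So it encloses at most one puncture, and we may compress $G$ along the page, innermost leaves first. One of the resulting surfaces is again a decomposing sphere, or a disc with the same boundary meeting $K$ at most once. It has no more vertices than $G$. Compressing the loop of a saddle that joins a closed leaf to an arc lowers the number of tangencies. Pushing an outermost inessential arc across $A$ lowers $V$. Thus if $G$ is chosen with $V$ least, and then with the fewest tangencies, it is normal provided $V>0$.

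\subsection{Proof of Theorem \ref{one}}

Take a normal Seifert surface of minimal genus. Let $V_\pm$ and $s_\pm$ count its positive and negative vertices and saddles, and let $w$ be the exponent sum of $\beta$. We have \cite{Be,IK}
\[
\chi=(V_+-s_+)+(V_--s_-),\qquad w-N=-(V_+-s_+)+(V_--s_-).
\]
There are at least $V$ saddles, so $\chi\le0$ and $K$ is nontrivial. The direction in which a ray moves at a saddle is determined by the signs of the vertex and the saddle. At a positive vertex it increases only at positive saddles, as on the usual Seifert surface of $\sigma_1^3$. Hence $V_+\le s_+$, and so $w-N\ge\chi$. For the figure-eight knot this would give $w-N\ge-1$. But every braid closing to that knot has $w-N\le-3$, by the Morton--Franks--Williams inequality \cite{M,FW}.

Now suppose that $K$ is composite. Choose a normal decomposing sphere $\Sigma$ with $V$ least. Here $V>0$, because a closed braid has no local knot in the complement of its axis. In each period there are $V-2$ saddles and two passages, so exactly $V$ events.

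\smallskip
{\em Step 1: the events occur in the order of the vertices.}
After conjugation, $\beta$ acts as the composite map $T\phi$, where $\phi=g\alpha$, the word $g$ is positive, and $\alpha\zeta=\zeta$. Since $K$ is a knot, $g$ contains $\sigma_1$, so $\phi\zeta>\zeta$. Let $Z$ be the union of the intervals $[\phi^k\zeta,\phi^{k+1}\zeta]$, $k\in\mathbb Z$. Every $z\in Z$ has $\phi z>z$, so (\ref{gain}) holds with $z$ in place of $\zeta$. By Lemma~\ref{count}, each event raises $h_z(\rho_v)$ by one at exactly one vertex, and this happens once per period at each vertex.

No ray $\rho=\rho_v(\theta)$ lies in $Z$. Otherwise $z=\phi\rho$ would satisfy $h_z(\rho)<0$ and $h_z(\beta\rho)=1$, a rise of at least two. So at each event the ray of one lifted vertex jumps over all of $Z$. Number the events by $i\in\mathbb Z$ and call this vertex $v_i$. Rays are ordered like their starting points, so $v_{i+1}$ is the vertex just below $v_i$.

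\smallskip
{\em Step 2: falling and rising arcs.}
Let $z\in Z$ end at a puncture. Between events $i$ and $i+1$, draw $z$ starting between $v_{i+1}$ and $v_i$, and let $n_i(z)$ be its least number of intersections with the leaves. At event $i$, draw $z$ from $v_i$ so that it meets the leaves and the sides of $Q$ minimally. It begins inside $Q$. We say that $z$ {\em falls} if it first leaves $Q$ through an old side, and {\em rises} if it first leaves through a new side. Otherwise the event is a passage, $z$ runs directly to the puncture in $Q$, and we call $z$ {\em neutral}.

If $z$ falls, its first segment in $Q$ keeps every other segment from joining a new side to a new side or to the puncture. So $n_i(z)<n_{i-1}(z)$. Likewise $n_i(z)>n_{i-1}(z)$ if $z$ rises. Both numbers are zero if $z$ is neutral.

The arc $z$ cannot rise at event $i$ and fall at event $i+1$. Suppose it did, and consider its initial segment, up to the first leaf that it meets. This segment shrinks into $v_i$ as $\theta$ runs backwards through event $i$. It shrinks into $v_{i+1}$ as $\theta$ runs forwards through event $i+1$. It thus sweeps out a disc that misses $K$ and is bounded by an arc of $\Sigma$ and the arc of $A$ between $v_i$ and $v_{i+1}$. Pushing $\Sigma$ across this disc would lower $V$.

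So $z$ rises at every event after a rise, and falls at every event before a fall. In particular its neutral events are consecutive. Since $n_i(z)\ge0$, it neither falls at all events nor rises at all events.

\smallskip
{\em Step 3: $\zeta$ is neutral at two consecutive events.}
Suppose not. Then $\zeta$ is neutral at most once, falls at all early events, and rises at all late ones. Note that $\phi^k\zeta$ behaves at event $i$ as $\zeta$ does at event $i-kV$.

Fix a passage. Consider the arcs $\phi^kg_1\zeta\in Z$, where $k\in\mathbb Z$ and $g=g_1g_2$ runs through the ways of cutting the word $g$. In their natural order, neighbouring arcs are equal or disjoint. They rise at our passage when $k\ll0$ and fall when $k\gg0$. A rising arc and a falling arc go opposite ways around the puncture in the bigon, so they must cross. Hence some $\eta=\phi^kg_1\zeta$ is neutral. The arcs of $Z$ on one side of $\eta$ rise, and those on the other side fall.

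If $\sigma_1$ occurred in both $g_1$ and $g_2$, then positivity would give
\[
\zeta\le g_1\sigma_1^{-1}\zeta<g_1\zeta<g_1\sigma_1\zeta\le g\zeta .
\]
The arcs $\phi^kg_1\sigma_1^{\pm1}\zeta$ would then lie in $Z$ on opposite sides of $\eta$. But they do not cross, since $\sigma_1\zeta$ and $\sigma_1^{-1}\zeta$ do not. So $\eta$ is $\phi^k\zeta$ or $\phi^{k+1}\zeta$.

Shifting by whole periods, we find that each of the two points of $\Sigma\cap K$ gives an event at which $\zeta$ is neutral. This is a contradiction. We may therefore assume that $\zeta$ is neutral at events $0$ and $1$. These are the two passages.

\smallskip
{\em Step 4: the leaf at event $0$ joins $v_0$ to $v_1$.}
Read indices modulo $V$. Draw an edge from each $v_i$ to the opposite corner of the polygon $Q$ of event $i$. The edge lies in $\Sigma$, in the page of that event. It is a pair of separatrices for a saddle, and the leaf itself for a passage. Following edges, we reach a cycle, which is a simple closed curve $c\subset\Sigma$. Let $c'$ be its push-off to one side of $\Sigma$. Since $\Sigma$ is a sphere, $c$ and $c'$ have linking number zero.

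Rescale $A$ and $\theta$ so that $v_i$ has position $i$ and event $i$ has time $i$. Fix a small $\epsilon>0$. Put $\epsilon_i=\epsilon$ if the chosen side contains the arc of $A$ from $v_i$ to $v_{i+1}$, and $\epsilon_i=-\epsilon$ otherwise. At a saddle, the centre of $Q$ enters the side containing that arc as time increases. So we may take $c'$ to have its vertices at the positions $i+\epsilon_i$, and its edges at the times $i+\epsilon_i$. Along the edge of a passage, either shift in time gives the same push-off.

Thus $c\cup c'$ is an arc presentation \cite{C}. In its grid diagram an edge from $i$ to $j$ is the path $(i,i)\to(j,i)\to(j,j)$, and vertical segments pass over horizontal ones. Below the diagonal all paths run right and then up. Above it they run left and then down. So all crossings have the same sign, as observed for such diagrams in \cite{AJMV}. Since the linking number is zero, $c$ and $c'$ do not cross at all.

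Opposite corners $v_i,v_j$ of a saddle have $\epsilon_i=\epsilon_j$, so the edge of a saddle would cross its own copy. Hence $c$ consists of the edges of the two passages. This proves the claim.

\smallskip
Finally, consider the strand of $K$ at the end of $\zeta$. It crosses $\Sigma$ at event $0$ into the ball $B$ that contains the arc of $A$ from $v_0$ to $v_1$. It leaves $B$ at event $1$, so this short arc is all of $K\cap B$. The leaf from $v_0$ to $v_1$ cuts off a part of the page that lies in $B$. Just before event $0$ that part contains no puncture. The leaf is then inessential, a contradiction. \qed

\subsection{Two Belted Tangles}

\begin{thm}\label{two}
Let the knot $K$ be the closure of $XY$, where $X$ and $Y$ are belted tangles with $t$ strands. Then $K$ is not the figure-eight knot. It has exactly two prime factors if $t=1$, and is prime if $t\ge2$.
\end{thm}

\begin{proof}
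The case $t=1$ follows from Theorem~\ref{one}. Let $t\ge2$, and let $S$ be the sphere between the two tangles. We claim that {\em no disc $G$ on one side of $S$ meets $K$ at most once while $\partial G\subset S$ has at least two points of $K\cap S$ on each side.}

Say that $G$ lies in the ball of $X=\tr_f\beta$, and apply \S\ref{rays} to the closure of $\beta$. Let $E\subset D_0$ be a round disc that contains the last $t$ punctures and misses $\zeta$. The ball of $X$ is $S^3$ split open along $E$, and $S$ consists of two copies of $E$, at times $0$ and $1$. Let $\partial G$ cross $\partial E$ in $2r$ points. Choose $G$ with $V$ least, then $r$ least, and then with the fewest tangencies. We have $r>0$, since otherwise $\partial G$ would link the closed braid at least twice.

At times $0$ and $1$ the leaves include arcs of $\partial G$. They form no bigon with $\partial E$. A bigon inside $E$ could be removed by an isotopy. Boundary compression along a bigon outside $E$ would give two discs with smaller $r$ and no larger $V$. One of these would be of the same kind as $G$, because a curve around just one point of $K\cap S$ bounds no disc missing $K$. A closed leaf meeting $\partial E$ encloses at most one puncture and so would create a bigon. Hence $V>0$, and $G$ is normal for $0<\theta<1$.

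We have $\rho_v(1)=\beta\rho'$, where $\rho'$ agrees with $\rho_v(0)$ until they first meet $\partial E$. Neither ray recrosses a lift of $\partial E$, and no lift of $\zeta$ meets one. So $h_\zeta(\rho')=h_\zeta(\rho_v(0))$. By (\ref{gain}) and Lemma~\ref{count} there are at least $V$ events.

On the other hand, remove the vertices from $G$ and cut it along the $V/2+r$ arcs in which it meets $D_0\setminus E$. The result has Euler characteristic $1-V/2+r$. It is built from $V/2$ leaves by adding one band for each saddle. So there are $V-1-r$ saddles, and at most $V-r$ events. This contradiction proves the claim.

In particular, $S$ gives an incompressible planar surface in the exterior of $K$ whose boundary consists of $2t\ge4$ meridians. The figure-eight knot has no such surface, since the boundary slopes of two-bridge knots are integers \cite{HT}.

Suppose that $\Sigma$ is a decomposing sphere meeting $S$ in as few circles as possible. If there are any, some innermost disc on $\Sigma$ meets $K$ at most once. By the claim, its boundary bounds a disc on $S$ that meets $K$ at most once. Compressing $\Sigma$ along an innermost such disc gives a decomposing sphere with fewer circles. So $\Sigma$ misses $S$, and one of the tangles, say $X$, contains a local knot $J$.

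Choose a braid $\gamma$ for which $X\gamma$ closes to a knot. The closures of $X\gamma\sigma_1^{2k}$ are prime by Theorem~\ref{one} and have $J$ as a factor, so they all equal $J$. But their genera are unbounded, by Bennequin's inequality \cite{Be}. Hence $K$ is prime.
\end{proof}

\section{Knots in $L(m,n)$}

\begin{defi}
Let $L_\ell(m,n)$ be the set of knots that are closures of braids
\begin{equation}\label{family}
\D_{a+b}^{\ell}\,(\D_a^m\ot\D_b^n)\,P,\qquad P\text{ a shuffle},
\end{equation}
where $P$ has blocks of sizes $a$ and $b$, in this order. An {\em $m$-ear} with $t$ strands is a tangle $\tr_f(P\D_{f+t}^m)$ with no closed component, where $P$ is an $(f,t)$-shuffle.
\end{defi}

Cutting the template along its branch line shows that $L(m,n)\subset L_0(m,n)$. Turning the braid over gives $L_\ell(m,n)=L_\ell(n,m)$. By (\ref{star}),
\begin{equation}\label{mirror}
\text{the mirror image of }L_\ell(m,n)\text{ is }L_{-\ell-1}(1-n,1-m).
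\end{equation}

Let $\ell=0$, and suppose that $t\ge1$ strands pass from each branch to the other. Then $P=(1\ot C_{t,t}\ot1)(P_x\ot P_y^\flat)$, where $P_x$ is an $(a-t,t)$-shuffle and $P_y$ is a $(b-t,t)$-shuffle. Any two such shuffles can occur. Close the outer strands on both sides and apply (\ref{curl}). The knot becomes the closure of
\begin{equation}\label{ears}
\D_t\,X\,\D_t\,Y,
\end{equation}
where $X$ is the $m$-ear given by $P_x$ and $Y$ is the $n$-ear given by $P_y$.

\begin{lem}\label{ear}
Let $X=\tr_f(P\D_{f+t}^m)$ be an $m$-ear.
\begin{itemize}
\item[(a)] If $m\ge2$ or $m\le-3$, then $X$ is belted or $X=\D_t^m$.
\item[(b)] If $m=1$, then $X$ is belted or $X=\D_t^2(\D_p^{-1}\ot\D_q^2)P'$.
\item[(c)] If $m=-2$, then $X$ is belted or $X=\D_t^{-4}(\D_p^{-2}\ot\D_q^2)P'$.
\item[(d)] If $m=-1$, the mirror image of $X$ is $\tr_f((\D_f\ot\D_t)P')$ for an $(f,t)$-shuffle $P'$. Also, $X$ is a braid or has the form $\gamma(1\ot X')\gamma'$, where $\gamma,\gamma'$ are braids and $X'$ is belted.
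\end{itemize}
In {\rm(b)} and {\rm(c)}, $p+q=t$ and $P'$ is a $(p,q)$-shuffle. In {\rm(b)}, {\rm(c)} and {\rm(d)}, every $P'$ arises from some $P$.
\end{lem}

\begin{proof}
(a) The braid $P$ is positive and $P\D_{f+t}^{-1}$ is negative. So $X$ is belted if $f>0$.

For the next two parts, consider the level just after $P$. Label each strand there by the number of times it meets this level, counting the present one, before it leaves the tangle. Passing from label $k$ to label $k-1$ preserves the left-to-right order if $m$ is even, and reverses it if $m$ is odd. The strands labelled $1$ are the last $t$ if $m$ is even, and the first $t$ if $m$ is odd. By induction, the labels are nonincreasing from left to right when $m$ is even. When $m$ is odd, all odd labels precede all even labels.

(b) Let $e$ strands have even labels and $o$ strands have odd labels greater than $1$. Of the $t$ entering strands, let $p$ receive odd labels and $q$ even ones. Then $e=o+q$, and there are $N=e+p=o+t$ odd labels in all. We have
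\[
P=(1_e\ot C_{o,p}\ot1_q)(P_1\ot P_2),
\]
where $P_1$ is an $(e,p)$-shuffle and $P_2$ is an $(o,q)$-shuffle. Write $\D_{f+t}=(\D_N\ot\D_e)C_{N,e}$ and slide $P_1\D_N$ through $C_{N,e}$. The first $e$ positions are now involved only in one factor $C_{e,e}$. By (\ref{curl}), $X=\tr_o\beta$, where
\begin{align*}
\beta&=(C_{o,p}\ot1_q)(1_p\ot P_2\D_e)\,C_{p,e}\,(\D_e^2\ot1_p)P_1\D_N\\
&=(1_o\ot\D_p^{-1}\ot1_q)(C_{o,p}\ot1_q)(1_p\ot P_2\D_e^2)\,P_1^\flat\,\D_N^2 .
\end{align*}
This is belted if $o>0$. If $o=0$ it is the stated braid, with $P'=P_1^\flat$.

(c) Let $p$ strands have label $2$ and $o$ strands have larger labels. Put $q=t-p$ and $N=o+t$, so that $f=o+p$. Then
\[
P=(1_o\ot C_{p,p}\ot1_q)(P_1\ot P_2)=(C_{f,p}\ot1_q)(P_1^*\ot P_2),
\]
where $P_1$ is an $(o,p)$-shuffle and $P_2$ is a $(p,q)$-shuffle. Slide $P_1^*$ around the closed strands and through $C_{f,p}$, and use
\[
(C_{f,p}\ot1_q)\D_{f+t}^{-2}=(1_f\ot C_{q,p}^{-1})\,C_{p,N}^{-1}\,(\D_p^{-2}\ot\D_N^{-2}).
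\]
Closing the first $p$ strands by (\ref{curl}) gives
\[
X=C_{q,p}^{-1}\cdot\tr_o\!\big(C_{p,N-p}^{-1}(\D_p^{-4}\ot1)(P_1^*\ot1_q)\D_N^{-2}\big)\cdot P_2 .
\]
The braid inside the trace is negative and contains $\D_N^{-2}$, so $X$ is belted if $o>0$. If $o=0$, then $P_1^*=1$ and $C_{q,p}^{-1}C_{p,q}^{-1}=\D_t^{-2}(\D_p^2\ot\D_q^2)$. This gives the stated braid, with $P'=P_2$.

(d) By (\ref{star}), $P\D_{f+t}^{-1}=(\D_f^{-1}\ot\D_t^{-1})(P^*)^\flat$, which is the first assertion. If $f=0$, then $X$ is a braid. Otherwise write $P'=(1\ot C_{u,u}\ot1)(P_1\ot P_2)$, where $u\ge1$, $P_1$ is an $(f-u,u)$-shuffle and $P_2$ is a $(u,t-u)$-shuffle. By (\ref{curl}), the mirror image of $X$ is
\[
\D_t\,\big(\tr_{f-u}(P_1\D_f)\,\D_u^2\ot1_{t-u}\big)\,P_2 .
\]
The trace here is a $1$-ear, so by (b) it is a braid or is belted. A block crossing moves it to the last $u$ strands.
\end{proof}

\begin{thm}\label{main}
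Let $m>0>n$, with $(m,n)\ne(1,-1),(1,-2)$. Then every knot in $L(m,n)$ has at most two prime factors, and some have exactly two. The figure-eight knot is not in $L(m,n)$.
\end{thm}

\begin{proof}
Call a knot {\em good} if it has at most two prime factors and is not the figure-eight knot. The mirror image of a good knot is good. We show by induction on $a+b$ that a knot $K$ given by (\ref{family}) is good in each of the following cases, up to exchanging $m$ and $n$:
\begin{itemize}
\item[(I)] $\ell=0$, and $(m,n)$ is as in the theorem;
\item[(II)] $\ell\ge1$, $m\ge2$, and $n\in\{-1,-2\}$.
\end{itemize}
A knot that closes a power of a half twist has at most two strands, and so is good. Thus we may assume that $a,b\ge1$. In case (I), $K$ is then the closure of (\ref{ears}) with $1\le t<a+b$.

\smallskip
{\em Case {\rm(I)} with $n\le-2$.}
By Lemma~\ref{ear}, each of $X$ and $Y$ is belted or is a braid. If both are belted, apply Theorem~\ref{two}. If exactly one is, apply Theorem~\ref{one}. Otherwise both are the braids listed in the lemma, and (\ref{ears}) is a braid on $t$ strands. There are three possibilities.
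\begin{itemize}
\item If $m\ge2$ and $n\le-3$, then $K$ is the closure of $\D_t^{m+n+2}$.
\item If $m\ge2$ and $n=-2$, then $K\in L_{m-2}(-2,2)$. This is of type (I) or (II).
\item If $m=1$ and $n\le-3$, then $K\in L_{n+4}(-1,2)$. This is of type (I) or (II) when $n\ge-4$. When $n\le-5$, the mirror image of $K$ lies in $L_{-n-5}(-1,2)$ by (\ref{mirror}), and this is of type (I) or (II).
\end{itemize}
In each case $K$ is good, directly or by induction.

\smallskip
{\em Case {\rm(I)} with $n=-1$.}
Here $m\ge2$. Suppose first that $X=\D_t^m$. By Lemma~\ref{ear}(d), the mirror image of $K$ is the closure of
\begin{equation}\label{noxx}
(\D_{b-t}\ot\D_t^{-m-1})P'.
\end{equation}
This braid has $b$ strands and is of type (I), since $-m-1\le-3$. (The analogous inclusion for $m=0$ appears in \cite[Theorem 3]{S1}.)

Otherwise $X$ is belted. If $Y$ is a braid, apply Theorem~\ref{one}. If $Y=\gamma(1\ot Y')\gamma'$ with $Y'$ belted, close those strands of $\gamma'\D_tX\D_t\gamma$ that bypass $Y'$. This leaves a belted tangle, and Theorem~\ref{two} applies.

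\smallskip
{\em Case {\rm(II)}.}
If $\ell\ge2$, then (\ref{family}) is conjugate to the belted braid $P\D_{a+b}^\ell(\D_a^m\ot1)(1\ot\D_b^n)$. So let $\ell=1$. Turning the braid over, we may write it as
\[
(\D_a^{m+1}\ot\D_b^{n+1})\,C_{a,b}\,P,
\]
where $P$ is now a $(b,a)$-shuffle. Suppose that $t$ of its first $b$ strands end in the first $a$ positions, and put $f=a-t$. Then
\[
P=(1_t\ot C_{b-t,f}\ot1_t)(P_1\ot P_2)=(C_{b,f}\ot1_t)(P_1^*\ot P_2),
\]
where $P_1$ is a $(t,f)$-shuffle and $P_2$ is a $(b-t,t)$-shuffle.

Let $f>0$. Since $m\ge2$, we have $P_1^*\D_a^{m+1}=g\D_a^2$ with $g$ positive. Also
\[
(\D_a^2\ot1_b)\,C_{a,b}\,(C_{b,f}\ot1_t)=(1_a\ot\D_b^{-2})\,\D_{a+b}^2\,(1_f\ot C_{b,t}^{-1}).
\]
So $K$ is the closure of the belted braid
\[
(1_a\ot P_2\D_b^{n-1})\,(g\ot1_b)\,\D_{a+b}^2\,(1_f\ot C_{b,t}^{-1}),
\]
and Theorem~\ref{one} applies.

Let $f=0$. Then $P=1_a\ot P_2$, and we close the first $a$ strands by (\ref{curl}). This leaves
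\[
\D_b^{n+1}(\D_a^{m+3}\ot1)\,C_{a,b-a}\,P_2=\D_b^{n+2}(\D_{b-a}^{-1}\ot\D_a^{m+2})P_2 .
\]
Thus $K\in L_{n+2}(-1,m+2)$, on $b$ strands. This is of type (I) if $n=-2$ and of type (II) if $n=-1$. The induction is complete.

\smallskip
Finally, the orbit with itinerary $x^4y^4$ has $t=1$, and the proof of Lemma~\ref{ear} shows that both its ears are belted. It has exactly two prime factors by Theorem~\ref{two}.
\end{proof}

The last assertion of Theorem~\ref{main} fails for the two excluded templates.

\begin{thm}\label{except}
The figure-eight knot is in $L(1,-2)$ and in $L(1,-1)$.
\end{thm}

\begin{proof}
Use the ears of Lemma~\ref{ear}(b) and (c) with $t=6$. For $X$ take $(p,q)=(4,2)$ and $P'=1$. For $Y$ take $(p,q)=(3,3)$ and $(P')^\flat=\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3$. They come from a braid (\ref{family}) for $L_0(1,-2)$ with $a=8$ and $b=9$. The braid (\ref{ears}) is conjugate to
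\begin{multline*}
(\D_4^{-1}\ot\D_2^2)(\D_3^2\ot\D_3^{-2})\,\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3\\
=\sigma_2\sigma_3\sigma_2\,\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1}\,\sigma_4^{-1}\sigma_5^{-2}\sigma_4^{-1}\,\sigma_3\sigma_4\sigma_5\sigma_2\sigma_3 .
\end{multline*}
Remove $\sigma_1^{-1}$ by a Markov move. What remains equals
\[
\sigma_4^{-1}\sigma_5^{-2}\sigma_4^{-1}\,\sigma_3\sigma_2\sigma_3\,\sigma_4\sigma_3\sigma_5 .
\]
Removing $\sigma_2$ gives $\sigma_4^{-1}\sigma_5^{-2}\sigma_3\sigma_4^2\sigma_5$. Removing $\sigma_3$ gives
\[
\sigma_4^{-1}\sigma_5^{-2}\sigma_4^2\sigma_5=(\sigma_5\sigma_4^{-1})^2,
\]
whose closure on three strands is the figure-eight knot.

Since $8$ and $9$ are coprime, the itinerary of the original braid is not a proper power. The order of the strands on the branch line is then determined by their itineraries, so the closed braid is a periodic orbit of $L(1,-2)$.

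Now read (\ref{noxx}) backwards, with $m=1$, $t=9$ and $b-t=8$. This puts the mirror image of our knot in $L_0(1,-1)$ with $a=9$ and $b=17$. These numbers are again coprime, and the figure-eight knot is its own mirror image.
\end{proof}

Theorems~\ref{main} and \ref{except} combine with the earlier results to give the following classification.

\begin{cor}
The figure-eight knot is in $L(m,n)$ if and only if either $mn=0$ and $m+n<0$, or $\{m,n\}$ is $\{1,-1\}$ or $\{1,-2\}$. If $\{m,n\}$ is neither of these two pairs, the following are equivalent:
\begin{itemize}
\item[(1)] $mn=0$ and $m+n<0$;
\item[(2)] $L(m,n)$ is universal;
\item[(3)] $L(m,n)$ contains the figure-eight knot;
\item[(4)] there is no bound on the number of prime factors of the knots in $L(m,n)$.
\end{itemize}
\end{cor}

\begin{proof}
Ghrist's theorem \cite{G} says that (1) implies (2), and (2) implies (3) and (4). Theorems~\ref{main} and \ref{except} cover the case $mn<0$.

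If $m,n\ge0$, the template is braided and all its crossings are positive. If $m,n<0$, then the identity at the start of the proof of Lemma~\ref{ear}(d) shows that $\D_tX$ and $\D_tY$ in (\ref{ears}) are partial closures of negative braids. These moves are isotopies of the template, so it is the mirror image of a positive braided template; compare \cite{S3}. In both cases the number of prime factors is bounded \cite{S2}. The figure-eight knot does not occur, because a positive braid closing to a genus one knot has $w-N=1$, whereas $w-N\le-3$ for this knot.
\end{proof}

We have not decided whether $L(1,-1)$ and $L(1,-2)$ are universal, or whether their knots have boundedly many prime factors. In these templates the two ears can both reduce to braids containing shuffles, as in the proof of Theorem~\ref{except}. The resulting braid lies outside the families used in our induction.

\end{document}
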